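\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Poi}{\mathsf{P}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}.}
\allowdisplaybreaks

\begin{document}

\title[Singular minimizers of the distributional fractional perimeter]{On singular minimizers of the distributional fractional perimeter}
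\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the distributional fractional perimeter of Comi and Stefani has singular minimizers already in the plane. For every sufficiently small order, isoperimetric sets exist, and each of them has a boundary point at which some blow-up is not a Lipschitz epigraph. There is also an entire minimizer, with no volume constraint, having such a point. The proof rests on an $L\log L$ inequality for the planar Riesz transform with constant $2.004$, where no constant below $2$ is possible.
\end{abstract}

\keywords{Fractional gradient, fractional perimeter, isoperimetric problem, singular minimizer, Riesz transform}
\subjclass[2020]{Primary 49Q20. Secondary 26B30, 42B20}

\maketitle

\section{Introduction}

\subsection{The distributional fractional perimeter}

For $\alpha\in(0,1)$, consider the planar kernel
\[
K(z)=\mu_\alpha\frac{z}{|z|^{3+\alpha}},
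\qquad
\mu_\alpha=\frac{2^\alpha}{\pi}\,\frac{\Gamma\left(\frac{3+\alpha}2\right)}{\Gamma\left(\frac{1-\alpha}2\right)}.
\]
The \emph{fractional gradient} and the \emph{fractional divergence} are the operators
\[
\nabla^\alpha f(x)=\int_{\R^2}(f(y)-f(x))K(y-x)\di y,
\qquad
\dive^\alpha\varphi(x)=\int_{\R^2}(\varphi(y)-\varphi(x))\cdot K(y-x)\di y,
\]
see~\cite{Sil}. Following Comi and Stefani~\cite{CS19,CS24}, we write $\chi_E\in BV^{\alpha,\infty}_\loc(\R^2)$ if there is a vector-valued Radon measure $D^\alpha\chi_E$ such that
\[
\int_E\dive^\alpha\varphi\di x=-\int_{\R^2}\varphi\cdot\mathrm d D^\alpha\chi_E
\quad\text{for all }\varphi\in C^\infty_c(\R^2;\R^2).
\]
The \emph{distributional fractional perimeter} of $E$ is $\Per(E)=|D^\alpha\chi_E|(\R^2)$. It is invariant under isometries and complementation, and homogeneous of degree $2-\alpha$. It is bounded by $\mu_\alpha P_\alpha(E)$, where $P_\alpha(E)=[\chi_E]_{W^{\alpha,1}}$ is the standard fractional perimeter. Unlike in $P_\alpha$, however, the contributions of different parts of $E$ can cancel.

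Sets are identified up to null sets. We let $\de E$ be the closed set of points in every neighborhood of which both \emph{phases} $E$ and $E^c$ have positive measure. The set $\Tan(E,x)$ of \emph{blow-ups} of $E$ at $x$ consists of the $L^1_\loc$ limit points of $(E-x)/r$ as $r\to0^+$.

\subsection{Singular minimizers}

If $\chi_E,\chi_F\in BV^{\alpha,\infty}_\loc(\R^2)$ and $E\triangle F$ is bounded, then
\[
\Per(F,E)=\lim_{R\to+\infty}\big(|D^\alpha\chi_F|(B_R)-|D^\alpha\chi_E|(B_R)\big)
\]
exists, because the two measures differ by an integrable function outside a ball.

\begin{definition}[Minimizers]
A set $E$ with $0<|E|<+\infty$ is \emph{isoperimetric} if $\Per(E)\le\Per(F)$ whenever $|F|=|E|$. A set $E$ with $\chi_E\in BV^{\alpha,\infty}_\loc(\R^2)$ is an \emph{entire minimizer} if $\Per(F,E)\ge0$ for all $F$ as above. By a \emph{minimizer} we mean either an isoperimetric set of unit area or an entire minimizer.
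\end{definition}

The theory started in~\cite{CS19} aims at a fractional version of De Giorgi's theory of perimeter, and the isoperimetric problem and fractional minimal surfaces appear in its list of open problems. Blow-ups have been analyzed in~\cite{CS19,CS24,St25}. Whether balls are isoperimetric is recorded as unknown in~\cite{St26}, where the P\'olya--Szeg\H{o} inequality for $\nabla^\alpha$ is disproved.

For De Giorgi's perimeter and for $P_\alpha$, with any $\alpha\in(0,1)$, the planar picture is as simple as possible. The isoperimetric sets are the disks~\cite{AL,FS}, local minimizers have regular boundary, and non-trivial entire minimizers are half-planes~\cite{CRS,SV}. Singularities occur only in higher dimension; see~\cite{Pal} for an example in $\R^7$ with $\alpha$ small. The aim of this paper is to show that this regularity theory has no counterpart for $\Per$ when $\alpha$ is small.

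\begin{definition}[Singular points]
A point $x\in\de E$ is \emph{singular} if there is $F\in\Tan(E,x)$ with $\de F\ne\emptyset$ which is not a rotated epigraph of a Lipschitz function.
\end{definition}

In particular, $E$ is not a Lipschitz domain in any neighborhood of a singular point.

\begin{theorem}[Isoperimetric sets are singular]
\label{res:iso}
There is $\alpha_0\in(0,1)$ such that, for every $\alpha\in(0,\alpha_0)$, isoperimetric sets exist in $\R^2$ and each of them has a singular point.
\end{theorem}

The singularities are not caused by the volume constraint.

\begin{theorem}[A singular entire minimizer]
\label{res:entire}
For every $\alpha\in(0,\alpha_0)$, there is an entire minimizer in $\R^2$ with a singular point.
\end{theorem}

Hence both the interior regularity for Plateau's problem and the Bernstein property fail in dimension two. Our argument is planar. It gives no estimate on the size of the singular set, and we do not compute $\alpha_0$.

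\subsection{Peaks and deep balls}

The singular point is the limit of an infinite cascade, which we describe through the Riesz potential
\[
u_E(x)=\frac{\mu_\alpha}{1+\alpha}\int_E\left(|x-y|^{-1-\alpha}-\chi_{B_1^c}(y)|y|^{-1-\alpha}\right)\di y .
\]
This function is continuous, its distributional gradient is $D^\alpha\chi_E$, and $u_E+u_{E^c}$ is constant. Let $\de E\neq\emptyset$ and $d(x)=\dist(x,\de E)$. We call $x$ a \emph{peak} of $E$ in either of the following cases:
\begin{itemize}
\item $x\notin\de E$, $\nabla u_E(x)=0$ and $\nabla^2u_E(x)$ is semidefinite;
\item $x\in\de E$ and $u_E$ has a local extremum at $x$.
\end{itemize}

For a set $A$, we introduce the scale-invariant quantities
\begin{gather*}
\theta_A(x,r)=\frac{|A\cap B_r(x)|}{r^2},
\qquad
\tau_A(x,r)=r^{1+\alpha}\int_A\frac{\mathrm dy}{(r+|y-x|)^{3+\alpha}},\\
\ell_A(x,r)=\tau_A(x,r)+r^\alpha\bigg|\int_{A\setminus B_r(x)}K(y-x)\di y\bigg| .
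\end{gather*}
Thus $\ell_A$ is small when $A$ is sparse and its distant parts generate a weak field. We fix
\[
\lambda=e^{-1/(100\alpha)}.
\]

\begin{definition}[Deep balls]
A ball $B_r(x)$ is \emph{deep} for $E$ if $\ell_A(x,r)\le\lambda$ and $|A\cap B_{r/2}(x)|>0$ for a phase $A\in\{E,E^c\}$. Its \emph{mass} is $r^2\ell_A(x,r)$.
\end{definition}

Theorems~\ref{res:iso} and~\ref{res:entire} follow by alternating the next two results, which hold for all sufficiently small $\alpha$.

\begin{proposition}[From peaks to deep balls]
\label{res:peak}
If $x_0$ is a peak of a minimizer and $d=d(x_0)\in(0,1]$, then the ball of center $x_0$ and radius $10\,\alpha^{-1/\alpha}d$ contains a deep ball of mass at most $100\lambda d^2$.
\end{proposition}

\begin{proposition}[From deep balls to peaks]
\label{res:deep}
If $B_r(x)$ is a deep ball of mass $\mathfrak m$ for a minimizer $E$, then $u_E$ has a local extremum at a point $x'\in B_{6r}(x)$ with $d(x')\le\alpha^{-2}\sqrt{\mathfrak m}$.
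\end{proposition}

Proposition~\ref{res:peak} is proved by opening a tiny round hole at the peak. The field of the hole opposes the ambient one, and it pays to open it essentially because $\frac2\pi>\frac12$. A related perturbation, by a bump placed at a zero of the fractional gradient, is used in~\cite{St26}. Proposition~\ref{res:deep} says that a sparse phase of a minimizer must concentrate enough to create an extremum of the potential.

\subsection{An \texorpdfstring{$L\log L$}{L log L} inequality}

The two propositions must hold with the same threshold $\lambda$, and this requires a nearly optimal form of Stein's $L\log L$ theorem~\cite{Stein}. We let $\mathcal R=\nabla(-\Delta)^{-1/2}$ be the Riesz transform in $\R^2$.

\begin{theorem}[$L\log L$ inequality]
\label{res:llogl}
There is $C>0$ such that, if $g\in L^1\cap L^\infty(\R^2)$ and both $g\log|g|$ and $\mathcal Rg$ are integrable, then
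\[
\int_{\R^2}g\log|g|\di x\le2.004\,\|\mathcal Rg\|_{L^1}+C\|g\|_{L^1}.
\]
\end{theorem}

The functions $g=\eps^{-2}\chi_{B_\eps}-\chi_{B_1}$ show that $2.004$ cannot be replaced by a number below~$2$. The proof uses subharmonic functions of harmonic gradients, as in Stein and Weiss~\cite{SW} and, for sharp constants in one dimension, Pichorides~\cite{Pic}. To come close to $2$ we add a null Lagrangian, in the spirit of polyconvexity~\cite{Ball}.

\begin{corollary}[Cost of spread sets]
\label{res:spread}
Let $\alpha<\frac14$, $\delta\in(0,1)$ and $S\subset B_2$ with $\Per(S)<+\infty$. If $|S\cap B_r(y)|\le\delta r$ for all balls $B_r(y)$, then, for an absolute constant $C$,
\[
2.004\,\Gamma(1-\alpha)\,|D^\alpha\chi_S|(B_4)\ge|S|\left(\frac{\delta^{-\alpha}-1}{\alpha}-C\delta^{-\alpha}\right).
\]
\end{corollary}

\section{Proofs of the results}

From now on $\alpha<\frac14$ is as small as needed. The letters $c,C$ denote positive absolute constants, $C_\alpha$ may depend on $\alpha$, and $o(1)$ is bounded in modulus by a function of $\alpha$ alone which vanishes as $\alpha\to0^+$. Since $2\pi\mu_\alpha=1+O(\alpha)$,
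\begin{equation}
\label{eq:annulus}
\int_{\{a<|z|<b\}}|K|\di z=\frac{a^{-\alpha}-b^{-\alpha}}\alpha+O(a^{-\alpha})
\quad\text{for }0<a<b\le+\infty.
\end{equation}

Outside $\de A$, the measure $D^\alpha\chi_A$ is the smooth function $\xi_A=\nabla u_A=\nabla^\alpha\chi_A$. If $|A\cap B_d(x)|=0$, then $\xi_A=\int_AK(y-\cdot)\di y$ in $B_d(x)$. In this case, with $b=\int_A|y-x|^{-3-\alpha}\di y$,
\begin{equation}
\label{eq:div}
\dive\xi_A(x)=(1+\alpha)\mu_\alpha b,
\qquad
|\nabla\xi_A|+d\,|\nabla^2\xi_A|\le Cb\ \text{ in }B_{d/2}(x).
\end{equation}
If $S\subset B_a(y)$, then
\begin{equation}
\label{eq:monopole}
\big|\xi_S(x)+|S|K(x-y)\big|\le C|S|\,a\,|x-y|^{-3-\alpha}
\quad\text{for }|x-y|\ge\tfrac32a.
\end{equation}
Let $Q$ be the disk of area $w$ centered at the origin. For $|x|\le\sqrt w$, the oddness of $K$ bounds $|\xi_Q(x)|$ by the integral of $|K|$ over $\{\dist(x,\de Q)<|z|<2\sqrt w\}$. Together with~\eqref{eq:annulus} and~\eqref{eq:monopole}, this gives
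\begin{equation}
\label{eq:disk}
|D^\alpha\chi_Q|(B_R)\le w\,\frac{w^{-\alpha/2}-R^{-\alpha}}\alpha+Cw^{1-\alpha/2}
\quad\text{for }\sqrt w\le R\le+\infty.
\end{equation}

We use the Leibniz rule of~\cite[Th.~1.1]{CS24} in the following form. If $B$ is an open ball and $f$ is a difference of characteristic functions in $BV^{\alpha,\infty}_\loc(\R^2)$, then
\begin{equation}
\label{eq:cut}
D^\alpha(f\chi_B)=\chi_BD^\alpha f+\int_{\R^2}f(y)\big(\chi_B(y)-\chi_B(\cdot)\big)K(y-\cdot)\di y.
\end{equation}
The last term has $L^1$ norm at most $\int|f|G_B$, where
\[
G_B(y)=\int_{\R^2}|\chi_B(x)-\chi_B(y)|\,|K(y-x)|\di x\le\frac C\alpha\dist(y,\de B)^{-\alpha},
\qquad G_B\in L^1(\R^2).
\]
If $y\in B_4$ and $x$ is restricted to $B_4$, the integral defining $G_{B_\rho}(y)$ is at most $C\big||y|-\rho\big|^{-1/2}$. Averaging in $\rho$, for every set $A$ we find $\rho\in(1,2)$ such that
\begin{equation}
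\label{eq:radius}
\int_{B_\rho}|\xi_{(A\cap B_4)\setminus B_\rho}|\di x+\int_{B_4\setminus B_\rho}|\xi_{A\cap B_\rho}|\di x\le C|A\cap B_4|.
\end{equation}

Let $J_s$ be a standard mollifier supported in $B_s$. The kernel $k$ with Fourier transform $-i\zeta|\zeta|^{-1-\alpha}$ is a uniformly bounded multiple of $z|z|^{\alpha-3}$, so $\|k-J_s*k\|_{L^1}\le Cs^\alpha/\alpha$. For $|S|,\Per(S)<+\infty$, taking Fourier transforms shows that $\chi_S-J_s*\chi_S=(k-J_s*k)*D^\alpha\chi_S$. Hence
\begin{equation}
\label{eq:mollify}
\|\chi_S-J_s*\chi_S\|_{L^1}\le\frac C\alpha\,s^\alpha\,\Per(S),
\qquad
|S|^{1-\alpha/2}\le\frac C\alpha\,\Per(S).
\end{equation}
The second inequality is the first one with $s=C|S|^{1/2}$. The first one also gives $L^1_\loc$ compactness of sets with bounded $\Per$.

The definitions immediately give
\begin{equation}
\label{eq:level}
\theta_A(x,4r)\le C\tau_A(x,r),\quad
|W|\le Cr^{-\alpha}\ell_A(x,r),\quad
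|\nabla W|\le Cr^{-1-\alpha}\tau_A(x,r)
\end{equation}
in $B_{3r}(x)$, where $W=\xi_{A\setminus B_{4r}(x)}$. Splitting into annuli, we also get
\begin{equation}
\label{eq:zoom}
\ell_A(y,t)\le C\ell_A(x,r)+C\int_t^r\left(\frac t\rho\right)^\alpha\theta_A(y,\rho)\,\frac{\mathrm d\rho}\rho
\quad\text{if }|y-x|\le2r,\ 0<t\le r.
\end{equation}

If $E$ is isoperimetric and $|E|=1$, then $\Per(F)\ge\Per(E)|F|^{1-\alpha/2}$ by scaling, and $\Per(E)\le C/\alpha$ by~\eqref{eq:disk}. Therefore each phase $A$ of any minimizer satisfies, for some $\Lambda\in\R$,
\begin{equation}
\label{eq:min}
\Per(F,A)\ge-\frac C\alpha|F\triangle A|,
\qquad
\Per(F,A)\ge\Lambda t-Ct^2\ \text{ if }|t|\le\tfrac12,
\end{equation}
where $F\triangle A$ is bounded and $t=|F\setminus A|-|A\setminus F|$. These inequalities persist when $A$ is translated or enlarged by a dilation. The case $t=0$ of the second one persists under all dilations.

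The next two lemmas adapt standard arguments, from~\cite{Lions} and~\cite{CRS} respectively.

\begin{lemma}[Existence]
\label{res:existence}
Isoperimetric sets exist.
\end{lemma}

\begin{proof}
Let $I=\inf\{\Per(F):|F|=1\}$, which is positive by~\eqref{eq:mollify}, and let $(E_k)$ be a minimizing sequence. By~\eqref{eq:mollify}, there is $s>0$ such that each $J_s*\chi_{E_k}$ exceeds $\frac12$ somewhere. After translations and up to a subsequence, $E_k\to E$ in $L^1_\loc$ with $v=|E|\in(0,1]$.

Given $R>0$, by averaging we find $\rho_k\in(R,2R)$ with $\int_{E_k}G_{B_{\rho_k}}\le C_\alpha R^{-\alpha}$. With $v_k=|E_k\cap B_{\rho_k}|$, formula~\eqref{eq:cut} and scaling give
\[
\Per(E_k)+C_\alpha R^{-\alpha}\ge\Per(E_k\cap B_{\rho_k})+\Per(E_k\setminus B_{\rho_k})\ge I\big(v_k^{1-\alpha/2}+(1-v_k)^{1-\alpha/2}\big).
\]
Letting $k\to+\infty$ and then $R\to+\infty$, we get $v=1$ by strict concavity. Lower semicontinuity concludes the proof.
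\end{proof}

\begin{lemma}[Density estimates]
\label{res:density}
If $A$ is a phase of a minimizer, $x\in\de A$ and $r\le1$, then $\theta_A(x,r)\ge e^{-\alpha^{-4}}$ and $\Per(A\cap B_r(x))\le C_\alpha r^{2-\alpha}$. In particular, $|\de A|=0$.
\end{lemma}

\begin{proof}
Comparing $A$ with $A\setminus B$ through~\eqref{eq:cut} and~\eqref{eq:min}, we get, for every ball $B$,
\begin{equation}
\label{eq:remove}
\Per(A\cap B)\le2\int_AG_B\di y+\frac C\alpha|A\cap B|.
\end{equation}
This proves the second claim. For $y\in\R^2$ and $t\le1$, let $M_y(t)=t^\alpha\int_A(t+|z-y|)^{-2-\alpha}\di z$. We average~\eqref{eq:remove} over $B=B_\rho(y)$ with $\rho\in(t/2,t)$ and use~\eqref{eq:mollify}. If $M_y(t)\le1$, we find
\[
t^{-2}|A\cap B_{t/2}(y)|\le C\alpha^{-3}M_y(t)^{1+\alpha/2}.
\]
Hence $M_y(\sigma t)\le C\sigma^{-2}\alpha^{-3}M_y(t)^{1+\alpha/2}+C\sigma^\alpha M_y(t)$ for $\sigma\in(0,1)$. Choosing $\sigma=e^{-C_1/\alpha}$, we obtain $M_y(\sigma t)\le M_y(t)/2$ whenever $M_y(t)\le e^{-C_2/\alpha^2}$, for suitable absolute constants $C_1,C_2$. By iteration, $A$ then has density $0$ at $y$.

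If $\theta_A(x,r)<e^{-\alpha^{-4}}$, this smallness condition holds at every $y\in B_{r/2}(x)$ with $t=re^{-\alpha^{-4}/4}$. Thus $|A\cap B_{r/2}(x)|=0$, contrary to $x\in\de A$. The last claim follows from Lebesgue's density theorem.
\end{proof}

\begin{lemma}[Comparison with a disk]
\label{res:droplet}
Let $A$ be a translated and dilated phase of a minimizer, with $|A\cap B_1|>0$ and $\ell=\ell_A(0,1)\le c$. There is $\rho\in(1,2)$ such that $S=A\cap B_\rho$ and $m=|S|$ satisfy
\[
|D^\alpha\chi_S|(B_4)\le m\,\frac{m^{-\alpha/2}-1}\alpha+Cm^{1-\alpha/2}+C\ell.
\]
\end{lemma}

\begin{proof}
Choose $\rho$ as in~\eqref{eq:radius} and let $Q\subset B_{1/2}$ be the centered disk of area $m\le C\ell$. By~\eqref{eq:monopole}, \eqref{eq:radius} and~\eqref{eq:level},
\[
\int_{B_\rho}|\xi_{A\setminus B_\rho}|+\int_{B_4\setminus B_\rho}|\xi_S|+\int_{B_\rho^c}|\xi_Q-\xi_S|\le C\ell.
\]
Replacing $S$ by $Q$ preserves the area. Hence~\eqref{eq:cut} and~\eqref{eq:min} give
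\[
0\le\Per\big((A\setminus S)\cup Q,A\big)\le|D^\alpha\chi_Q|(B_\rho)-|D^\alpha\chi_S|(B_4)+C\ell,
\]
and we conclude by~\eqref{eq:disk}.
\end{proof}

\subsection{Proof of Theorem~\ref{res:llogl}}

For $X=(U,V)\in\R\times\R^2$ with $X\neq0$, set $r=|X|$, $p=U/r$ and $s=\sqrt{1-p^2}$. Given $\varphi\in C^{1,1}([-1,1])$ and $\psi\in\mathrm{Lip}([-1,1])$, consider the function and the $1$-form
\[
\Phi(X)=r\varphi(p)-U\log r,
\qquad
\omega=\frac{\psi(p)}r\,(V_1\di V_2-V_2\di V_1).
\]
Let $e_0,e_1,e_2$ be the canonical basis of $\R\times\R^2$. We will choose $\varphi$ and $\psi$ so that $0<\varphi(0)<2.004$ and
\begin{equation}
\label{eq:Q}
\mathcal Q(X,M)=\tr\big(\nabla^2\Phi(X)M^2\big)+\mathrm d\omega_X(Me_1,Me_2)\ge0
\end{equation}
for a.e.\ $X$ and all symmetric trace-free $3\times3$ matrices $M$.

\step{Step 1: the quadratic form}
Let $e=(0,V/|V|)$. We use the orthonormal frame
\[
f_1=pe_0+se,\qquad f_2=-se_0+pe,\qquad f_3=(0,V^\perp/|V|),
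\]
with dual frame $(f_i^*)$, and we write $M_{ij}=f_i\cdot Mf_j$. With $q=\varphi-p\varphi'$, we have
\[
r\nabla^2\Phi=\begin{pmatrix}-p&s&0\\ s&q+s^2\varphi''-p&0\\0&0&q-p\end{pmatrix},
\qquad
r\di\omega=\big(s\psi f_1^*+(2p\psi-s^2\psi')f_2^*\big)\wedge f_3^*,
\]
and $e_1\wedge e_2=(sf_1+pf_2)\wedge f_3$. Substituting $M_{11}=-M_{22}-M_{33}$, we find
\begin{align*}
r\mathcal Q={}&T(M_{12}^2+M_{22}^2)-M_{33}(ZM_{22}+s\delta M_{12})+YM_{33}^2\\
&+YM_{13}^2+s\delta M_{13}M_{23}+(T+Y+Z)M_{23}^2,
\end{align*}
where
\[
T=q+s^2\varphi''-2p,\quad
Y=q-2p-s^2\psi,\quad
\delta=2-3p\psi+s^2\psi',\quad
Z=\psi+p\delta.
\]
Both lines are non-negative provided that
\begin{equation}
\label{eq:cond}
Y>0\quad\text{and}\quad4TY\ge N:=Z^2+s^2\delta^2=\psi^2+2p\psi\delta+\delta^2.
\end{equation}
For the second line, note that $4Y(T+Y+Z)=(2Y+Z)^2+4TY-Z^2\ge s^2\delta^2$.

\step{Step 2: the range $0\le p\le1$}
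The function
\[
\psi_0(p)=\frac{2}{(1-p^2)^{3/2}}\int_p^1\sqrt{1-t^2}\di t
\]
is smooth on $[0,1]$, with $\psi_0(0)=\frac\pi2$ and $s^2\psi_0'=3p\psi_0-2$. We take $\psi=\psi_0-\frac1{15}$, so that
\[
\delta=\frac p5,
\qquad
N=\psi_0^2+\frac2{15}(3p^2-1)\psi_0+\frac{1+3p^2}{225}>0.
\]
With $h(p)=1+p^2/4$, we define a smooth positive function $Y$ on $[0,1]$ by
\begin{equation}
\label{eq:Y}
h(p)(1-p^2)Y(p)^2=\int_p^1t\left(\frac12h(t)N(t)+\frac2{25}h(t)^2(1-t^2)\right)\di t,
\end{equation}
and we set $q=Y+2p+s^2\psi$. Then $q'=Y'+\delta+p\psi$ vanishes at $p=0$. We can therefore define $\varphi$ by $\varphi(0)=q(0)$, $\varphi'(0)=0$ and $\varphi''=-q'/p$, and indeed $q=\varphi-p\varphi'$. Now $T=Y-s^2(Y'+\delta)/p$. Differentiating~\eqref{eq:Y}, we obtain
\[
4TY=-\frac2p(s^2Y^2)'-\frac45s^2Y=N+\frac{s^2}h\left(Y-\frac25h\right)^2,
\]
which proves~\eqref{eq:cond} on $[0,1]$.

It remains to compute $Y(0)$. The substitution $p=\cos\vartheta$ gives $\int_0^1\psi_0=1$ and $\int_0^1p^2\psi_0=\frac32-\frac{\pi^2}8$. Multiplying the equation for $\psi_0$ by $1$, $p^2$, $p^4$, $\psi_0$ and $p^2\psi_0$, and integrating by parts, we get
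\begin{gather*}
\int_0^1p\psi_0=2-\frac\pi2,\qquad
\int_0^1p^3\psi_0=\frac{10}3-\pi,\qquad
\int_0^1p^5\psi_0=\frac{194}{45}-\frac{4\pi}3,\\
\int_0^1p\psi_0^2=1-\frac{\pi^2}{16},\qquad
\int_0^1p^3\psi_0^2=2-\frac{3\pi^2}{16}.
\end{gather*}
Hence
\[
Y(0)^2=\left(\frac34-\frac{7\pi^2}{128}\right)+\left(\frac{52}{75}-\frac{13\pi}{60}\right)+\frac{23}{7200}+\frac{113}{4800}=0.249647\ldots
\]
Thus $Y(0)=0.49964\ldots$, $m:=\psi(0)=1.50412\ldots$, and $\varphi(0)=Y(0)+m=2.00377\ldots$

\step{Step 3: the range $-1\le p\le0$}
With $a=-p$, we take $\varphi=\varphi(0)$ and $\psi=m+a$. This extends $\varphi$ and $\psi$ with the required regularity. We have
\[
T=\varphi(0)+2a,\qquad Y=Y(0)+a+ma^2+a^3,\qquad\delta=1+3ma+4a^2.
\]
Therefore
\begin{align*}
N&=1+m^2+6ma+(7+3m^2)a^2+10ma^3+8a^4\\
&\le3.3+9.1a+14a^2+15.1a^3+8a^4\le8(1+a)(0.49+a+1.5a^2+a^3)\le4TY.
\end{align*}
This completes the proof of~\eqref{eq:Q}.

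\step{Step 4: conclusion}
Let $\Phi_\eps$ and $\omega_\eps$ be mollifications of $\Phi\in W^{2,1}_\loc(\R^3)$ and of the bounded form $\omega\in W^{1,1}_\loc(\R^3)$, with $\eps\le1$. By linearity, they satisfy~\eqref{eq:Q} for all $X$. Let $\Poi_t=e^{-t\sqrt{-\Delta}}$ be the Poisson semigroup. The field $X(t,x)=(\Poi_tg,-\Poi_t\mathcal Rg)(x)$ is the gradient of a harmonic function in $\{t>0\}$, so its Jacobian matrix is symmetric and trace-free. Thus~\eqref{eq:Q} reads
\[
\Delta_{t,x}\big(\Phi_\eps(X)\big)+\de_1\big(\omega_\eps(X)\de_2X\big)-\de_2\big(\omega_\eps(X)\de_1X\big)\ge0.
\]
For $t>0$, $X(t,\cdot)$ and its derivatives are bounded and integrable. Integrating in $x$, we see that
\[
t\mapsto\int_{\R^2}\big(\Phi_\eps(X(t,x))-\Phi_\eps(0)\big)\di x
\]
is convex. Since $g$ and $\mathcal Rg$ are both integrable, they have zero integral, so $\|X(t,\cdot)\|_{L^1}\to0$ as $t\to+\infty$. The convex function above therefore tends to $0$, and hence it is non-negative.

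We have $|\nabla_V\Phi|\le C$ and $|\de_U\Phi|\le C+|\log r|$. Consequently, $|\Phi_\eps(X)-\Phi_\eps(0)|$ is bounded by $C_{\eps,g}|X|$ for $|U|\le\|g\|_{L^\infty}$, and by $C|V|+C|U|(1+|\log|U||)$ uniformly in $\eps$. We can thus let $t\to0^+$ and then $\eps\to0^+$. With $X_0=(g,-\mathcal Rg)$, we obtain
\[
\int_{\R^2}g\log|X_0|\di x\le\int_{\R^2}|X_0|\,\varphi\left(\frac g{|X_0|}\right)\di x\le\varphi(0)\|\mathcal Rg\|_{L^1}+C\|g\|_{L^1}.
\]
Finally, $g\log|g|\le g\log|X_0|+\eta|X_0|+|g|\log(1/\eta)$ for every $\eta\in(0,1)$. We choose $\eta=10^{-4}$.
\qed

\subsection{Proof of Corollary~\ref{res:spread}}

Let $m=|S|$ and $\sigma(t)=\min\{1,(\delta/t)^\alpha\}$. Let $\nu$ be the probability measure on $[\delta,1]$ with $\nu((t,1])=\sigma(t)$ for $t<1$, and set
\[
h=\int\Poi_t\chi_S\di\nu(t),\qquad g=\chi_S-h.
\]
Then $0\le h\le1$, $\|g\|_{L^1}\le2m$, and $g$ decays like $|x|^{-3}$. The assumption on $S$ gives $\Poi_t\chi_S\le C\delta/t$. Since $x\log x\ge-1/e$ for $x\ge0$, Jensen's inequality yields
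\begin{equation}
\label{eq:entropy}
\int g\log|g|\ge-\int h\log h-m\ge m\int\log\frac t{C\delta}\di\nu(t)-m\ge m\left(\frac{1-\delta^\alpha}\alpha-C\right).
\end{equation}

Taking Fourier transforms, we see that $\mathcal Rg=\int_0^1\sigma(t)\nabla\Poi_t\chi_S\di t$ as distributions. In particular, $|\mathcal Rg|\le Cm|x|^{-4}$ outside $B_3$. To estimate $\mathcal Rg$ in $B_3$, consider
\[
\beta(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-t')^{\alpha-1}\sigma(t')\di t'
=\frac{\delta^\alpha}{\Gamma(\alpha)}\int_0^1(1-t')^{\alpha-1}\max\{t',\delta/t\}^{-\alpha}\di t'.
\]
This function is continuous and increases from $0$ to $\delta^\alpha\Gamma(1-\alpha)$. Moreover,
\[
\int_0^\infty e^{-t|\zeta|}\di\beta(t)=|\zeta|^{1-\alpha}\int_0^\infty e^{-t|\zeta|}\sigma(t)\di t.
\]
Since $D^\alpha$ has symbol $i\zeta|\zeta|^{\alpha-1}$, it follows that
\[
\mathcal Rg=\int_0^\infty\Poi_tD^\alpha\chi_S\di\beta(t)-\int_1^\infty\sigma(t)\nabla\Poi_t\chi_S\di t.
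\]
The last term is pointwise bounded by $Cm$. Also, $|\xi_S|\le Cm$ outside $B_4$, so that $\|\Poi_tD^\alpha\chi_S\|_{L^1(B_3)}\le|D^\alpha\chi_S|(B_4)+Cm$. Therefore
\[
\|\mathcal Rg\|_{L^1}\le\delta^\alpha\,\Gamma(1-\alpha)\,|D^\alpha\chi_S|(B_4)+Cm.
\]
The conclusion follows from~\eqref{eq:entropy} and Theorem~\ref{res:llogl}.
\qed

\subsection{Proof of Proposition~\ref{res:deep}}

We use only area-preserving competitors, so we may rescale freely. Let the deep ball be $B_1$, let $A$ be the corresponding phase, and set $\ell_0=\ell_A(0,1)\le\lambda$ and $\kappa=\sqrt\alpha$.

\step{Step 1: a ball in which $A$ is not negligible}
Let $y_1\in B_{1/2}$ be a point of density $1$ of $A$, and let $r_1$ be the largest radius in $(0,1]$ with $\theta_A(y_1,r_1)\ge\ell_0$. By~\eqref{eq:zoom}, $\ell_A(y_1,r_1)\le C\ell_0/\alpha$.

We rescale $B_{r_1}(y_1)$ to $B_1$ and apply Lemma~\ref{res:droplet}. The resulting set $S$ satisfies $|S|\ge\ell_0$ and $\Per(S)\le C|S|^{1-\alpha/2}/\alpha$. With $s=\alpha^{3/\alpha}\sqrt{\ell_0}$, inequality~\eqref{eq:mollify} gives $\|\chi_S-J_s*\chi_S\|_{L^1}\le C\alpha|S|$. Hence $J_s*\chi_S\ge\frac12$ at some point of $S$. Scaling back, we find $y\in B_{2r_1}(y_1)$ with $\theta_A(y,r_2)\ge c$, where $r_2=sr_1$.

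We now compare $\theta_A(y,t)$ with $\Xi(t)=\alpha^{-2}\ell_0(r_1/t)^\kappa$. At $t=r_1$ we have $\theta_A(y,r_1)\le C\ell_0/\alpha<\Xi(r_1)$. On the other hand, $\Xi(r_2)=\alpha^{-2-3/\kappa}\ell_0^{1-\kappa/2}$, so that
\[
\Xi(r_2)^{\alpha/2}\le e^{-1/200}+o(1),
\]
and in particular $\Xi(r_2)<\theta_A(y,r_2)$. Let $r_3\in(r_2,r_1)$ be the largest radius at which the two functions agree. By~\eqref{eq:zoom}, the numbers $\theta=\theta_A(y,r_3)$ and $\ell=\ell_A(y,r_3)$ satisfy
\begin{equation}
\label{eq:goodball}
\ell\le C\theta/\kappa,\qquad
\theta^{\alpha/2}\le e^{-1/200}+o(1),\qquad
r_3^2\,\ell\le C\alpha^{-5/2}\ell_0.
\end{equation}

\step{Step 2: the phase $A$ is not spread}
We rescale $B_{r_3}(y)$ to $B_1$, and we let $S$ and $m$ be given by Lemma~\ref{res:droplet}. Then $\theta\le m\le C\ell\le Cm/\kappa$, so that
\[
Z:=m^{-\alpha/2}\ge e^{1/200}-o(1).
\]
Let $\delta=m^{1-\kappa}$. We claim that $|S\cap B_t(z)|>\delta t$ for some ball $B_t(z)$. Otherwise, Corollary~\ref{res:spread} and Lemma~\ref{res:droplet} give
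\[
(1-C\alpha)Z^{2-2\kappa}-1\le2.004\,\Gamma(1-\alpha)\,(Z-1+C\kappa Z).
\]
This forces $Z\le C$, and then $(Z-1)(Z-1.004)\le o(1)$. Since $e^{1/200}>1.005$, this is impossible, and the claim is proved.

As $m\le\delta$, we have $t<1$. Hence the function
\[
v(x)=\int_{A\cap B_4}|x-z'|^{-1-\alpha}\di z'
\]
is at least $\delta/4$ at some point of $B_2$.

\step{Step 3: the extremum}
Splitting the integral at distance $m^2$ from $x$, we get
\[
v(x)\le Cm^{2-2\alpha}+\int_{A\cap B_4}\max\big\{m^2,\big||x|-|z'|\big|\big\}^{-1-\alpha}\di z'.
\]
The right-hand side depends on $|x|$ only. Averaging it over $|x|\in(2,3)$, we find $\rho\in(2,3)$ such that
\[
\max_{\de B_\rho}v\le C\kappa^{-1}m^{1-2\alpha}\log(1/m)=o(1)\,\delta,
\]
where we used $m\le e^{-c/\alpha}$. By~\eqref{eq:level}, the function $u_A-\frac{\mu_\alpha}{1+\alpha}v$ has oscillation at most $C\ell=o(1)\,\delta$ in $B_3$. By Step~2, the maximum of $u_A$ over $\overline{B_\rho}$ is therefore attained at an interior point $x'$.

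By~\eqref{eq:div}, $u_A$ is strictly subharmonic in the interior of $A^c$. Thus either $x'\in\de A$ or $B_{d(x')}(x')\subset A$. In both cases $d(x')\le C\sqrt\ell$, since $|A\cap B_4|\le C\ell$. Scaling back and using~\eqref{eq:goodball}, we get $x'\in B_6$ and $d(x')\le Cr_3\sqrt\ell\le\alpha^{-2}\sqrt{\ell_0}$.
\qed

\subsection{Proof of Proposition~\ref{res:peak}}

Since $d\le1$, we may assume that $x_0=0$ and $d=1$ without losing~\eqref{eq:min}. Let $A$ be the phase which does not meet $B_1$, and set $\xi=\xi_A$ and $R_*=\alpha^{-1/\alpha}$. Suppose that the conclusion fails. Then, for either phase $A'$,
\begin{equation}
\label{eq:nodeep}
\ell_{A'}(x,t)>\lambda\min\{1,100\,t^{-2}\}
\quad\text{if }B_t(x)\subset B_{10R_*}\text{ and }|A'\cap B_{t/2}(x)|>0.
\end{equation}
We will build two competitors, one larger and one smaller than $A$, which cannot both satisfy~\eqref{eq:min}.

By Lemma~\ref{res:density}, $\xi$ is the density of the absolutely continuous part of $D^\alpha\chi_A$. For all vectors $\xi,\zeta$ and $\xi_0\ne0$, the convexity of the norm gives
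\begin{equation}
\label{eq:taylor}
|\xi+\zeta|-|\xi|\le\frac{\xi_0}{|\xi_0|}\cdot\zeta+2|\zeta|\min\left\{1,\frac{|\xi+\zeta-\xi_0|}{|\xi_0|}\right\}.
\end{equation}

\step{Step 1: the field is rarely small}
Let $1\le r\le R_*$ and $x\in B_r\setminus\de A$, so that $d(x)\le2r$. Let $A'$ be the phase not containing $x$, and let $b(x)=\int_{A'}|y-x|^{-3-\alpha}\di y$. We have
\[
\ell_{A'}(x,3d(x))\le Cd(x)^\alpha\big(|\xi(x)|+d(x)b(x)\big).
\]
Hence~\eqref{eq:nodeep} yields
\begin{equation}
\label{eq:lower}
|\xi(x)|+d(x)b(x)\ge cL_r,
\qquad\text{where }L_r=\lambda r^{-2-\alpha}.
\end{equation}
Let $\Sigma_r=\{x\in B_r\setminus\de A:|\xi(x)|\le\alpha L_r\}$. If $x\in\Sigma_r$, then $d(x)b(x)\ge cL_r$. By~\eqref{eq:div}, one of the derivatives $\de_1\xi_1$, $\de_2\xi_2$ has constant sign and modulus at least $cb(x)$ in $B_{c_1d(x)}(x)$, for a small absolute constant $c_1$. By Fubini's theorem, $|\Sigma_r\cap B_{c_1d(x)}(x)|\le C\alpha\,d(x)^2$. Vitali's covering lemma then gives
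\begin{equation}
\label{eq:small}
|\Sigma_r|\le C\alpha r^2\quad\text{for }1\le r\le R_*.
\end{equation}
Since $\xi(0)=0$, inequality~\eqref{eq:lower} also shows that $b:=b(0)\ge c\lambda$. Clearly $b\le2\pi$. Thus
\begin{equation}
\label{eq:Z}
1-o(1)\le Z:=b^{-\alpha/2}\le e^{1/200}+o(1).
\end{equation}

\step{Step 2: the far field acts linearly}
Let $\nu=\xi/|\xi|$ where $\xi\neq0$, let $\nu$ be a fixed unit vector elsewhere, and set $\Theta=-\int_{B_4^c}\nu\cdot K\di x$. We claim that
\begin{equation}
\label{eq:far}
\int_{B_4^c}\big(|\xi\pm\xi_S|-|\xi|\big)\di x\le(\pm\Theta+C)|S|
\quad\text{if }S\subset B_2\text{ and }|S|\le\alpha^2\lambda.
\end{equation}
We apply~\eqref{eq:taylor} with $\xi_0=\xi$. By~\eqref{eq:monopole}, the linear term contributes $\pm\Theta|S|+O(|S|)$. The remainder is $2|\xi_S|\min\{1,|\xi_S|/|\xi|\}$, which we read as $2|\xi_S|$ where $\xi=0$.

On an annulus $B_r\setminus B_{r/2}$ with $8\le r\le R_*$, we have $|\xi_S|\le C|S|r^{-2-\alpha}\le C\alpha^2L_r$. By~\eqref{eq:small}, the remainder integrates there to at most $C\alpha|S|r^{-\alpha}$. The sum over dyadic $r$ is at most $C|S|$. Outside $B_{R_*/2}$, the remainder integrates to at most $C|S|R_*^{-\alpha}/\alpha=C|S|$. This proves~\eqref{eq:far}.

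\step{Step 3: enlarging $A$ at the peak}
Set
\[
\beta=1.085,\qquad R=\beta^{-2/\alpha},\qquad w=bR^3,
\]
and let $Q$ be the centered disk of area $w$. Then $\sqrt w\le R$, $w\le\alpha^2\lambda$, $R^{-\alpha}=\beta^2$ and $w^{-\alpha/2}=\beta^3Z$. We estimate $\Per(A\cup Q,A)$ region by region. By~\eqref{eq:disk}, the contribution of $B_R$ is at most $w(\beta^3Z-\beta^2)/\alpha+Cw$.

By~\eqref{eq:div} and the definition of peak, $\xi(x)=Hx+O(b|x|^2)$ in $B_{1/2}$, where $H$ is symmetric and non-negative and $\tr H\ge cb$. After a rotation, $H$ is a positive multiple of $\operatorname{diag}(1,k)$ with $0\le k\le1$. For $e=(\cos\vartheta,\sin\vartheta)$, we have
\[
|He|\ge cb|\cos\vartheta|,
\qquad
\frac{He\cdot e}{|He|}=\frac{\cos^2\vartheta+k\sin^2\vartheta}{\sqrt{\cos^2\vartheta+k^2\sin^2\vartheta}}\ge|\cos\vartheta|.
\]
In $B_{1/2}\setminus B_R$ we apply~\eqref{eq:taylor} with $\zeta=\xi_Q$ and $\xi_0=Hx$. By~\eqref{eq:monopole}, the linear term contributes at most
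\[
-4\mu_\alpha w\int_R^{1/2}r^{-1-\alpha}\di r+Cw\le-\frac2\pi\,w\,\frac{\beta^2-1}\alpha+Cw.
\]
At $x=re$, the minimum in~\eqref{eq:taylor} is at most $\min\{1,C\eps(r)/|\cos\vartheta|\}$, where $\eps(r)=r+(R/r)^3$. Hence the remainder contributes at most $Cw\int_R^{1/2}\eps(r)^{1/2}\,r^{-1}\di r\le Cw$.

The annulus $B_4\setminus B_{1/2}$ contributes at most $Cw$. Adding~\eqref{eq:far}, we obtain
\begin{equation}
\label{eq:add}
\frac{\Per(A\cup Q,A)}w\le\frac1\alpha\left(\beta^3Z-\beta^2-\frac2\pi(\beta^2-1)\right)+\Theta+C.
\end{equation}

\step{Step 4: removing a piece of $A$}
Set $\eta=\alpha^5$ and $s=\alpha^{20}\min\{\sqrt\lambda,\lambda/b\}$. Then
\begin{equation}
\label{eq:s}
s^{-\alpha}=\max\{e^{1/200},e^{1/100}Z^{-2}\}+o(1)\le2.
\end{equation}
Pick $y_0\in\de A$ with $|y_0|=1$. Let $y$ be a maximum point of $y'\mapsto\theta_A(y',s)e^{-|y'-y_0|/\eta}$, and let $\theta=\theta_A(y,s)$. By Lemma~\ref{res:density}, $\theta>0$ and $|y-y_0|\le\eta(\alpha^{-4}+\log\pi)\le\frac12$. By maximality, $\theta_A(y',s)\le3\theta$ for $|y'-y|\le\eta$, and hence $\theta_A(y,t)\le C\theta$ for $s\le t\le\eta$. Moreover, $|z|\le3|z-y|/\eta$ outside $B_\eta(y)$. Therefore
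\[
\tau_A(y,s)\le C\theta+Cs\,\eta^{-3-\alpha}b\le C\theta+C\alpha^4\lambda.
\]

Let $W=\xi_{A\setminus B_{4s}(y)}$. By~\eqref{eq:level}, $s|\nabla W|\le C\tau_A(y,s)$ in $B_{3s}(y)$. By~\eqref{eq:nodeep}, for every $x\in B_{3s}(y)$,
\[
\lambda<\ell_A(y,4s)\le C\tau_A(y,s)+|W(y)|\le C\theta+C\alpha^4\lambda+|W(x)|.
\]
It follows that $s|\nabla W|\le C(\theta+|W|)$ in $B_{3s}(y)$. Thus the field $\omega=W/\sqrt{|W|^2+\theta^2}$ satisfies
\[
|\omega|\le1,\qquad|\nabla\omega|\le C/s,\qquad\omega\cdot W\ge|W|-\theta
\qquad\text{in }B_{3s}(y).
\]

Choose $\rho\in(s,2s)$ by the rescaled form of~\eqref{eq:radius}, and let $B=B_\rho(y)$ and $S=A\cap B$. Then $S\subset B_2$, $\theta s^2\le|S|\le\alpha^2\lambda$, and
\begin{equation}
\label{eq:errors}
\int_B|\xi_{A\setminus S}-W|\di x+\int_{B_{4s}(y)\setminus B}|\xi_S|\di x\le C|S|.
\end{equation}
Let $\tilde\omega$ be the product of $\omega$ with a standard cut-off equal to $1$ on $B_{2s}(y)$ and supported in $B_{3s}(y)$. By the oddness of $K$, $|\dive^\alpha\tilde\omega|\le Cs^{-\alpha}\le C$ on $S$. Hence $\big|\int\tilde\omega\cdot\mathrm dD^\alpha\chi_S\big|\le C|S|$, and~\eqref{eq:errors} gives $\big|\int_B\omega\cdot\mathrm dD^\alpha\chi_S\big|\le C|S|$. Consequently,
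\[
|D^\alpha\chi_A|(B)\ge\int_B\omega\cdot\mathrm dD^\alpha\chi_A\ge\int_B|W|\di x-C|S|\ge|D^\alpha\chi_{A\setminus S}|(B)-C|S|.
\]
So the contribution of $B$ to $\Per(A\setminus S,A)$ is at most $C|S|$. By~\eqref{eq:annulus}, \eqref{eq:monopole} and~\eqref{eq:errors}, that of $B_4\setminus B$ is at most
\[
\int_{B_4\setminus B}|\xi_S|\di x\le|S|\,\frac{s^{-\alpha}-1}\alpha+C|S|.
\]
Adding~\eqref{eq:far}, we obtain
\begin{equation}
\label{eq:subtract}
\frac{\Per(A\setminus S,A)}{|S|}\le\frac{s^{-\alpha}-1}\alpha-\Theta+C.
\end{equation}

\step{Step 5: conclusion}
By~\eqref{eq:min}, the left-hand sides of~\eqref{eq:add} and~\eqref{eq:subtract} are at least $\Lambda-C$ and $-\Lambda-C$, respectively. When we add the two inequalities, both $\Lambda$ and $\Theta$ cancel. Since $\beta^3<1.2773$ and $\beta^2+\frac2\pi(\beta^2-1)>1.29$, we deduce from~\eqref{eq:s} that
\[
1.2773\,Z-2.29+\max\{e^{1/200},e^{1/100}Z^{-2}\}\ge-o(1).
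\]
The left-hand side is a convex function of $Z$. It equals $-0.0026\ldots$ at $Z=1$ and $-0.0012\ldots$ at $Z=e^{1/200}$. In view of~\eqref{eq:Z}, this is a contradiction for $\alpha$ small.
\qed

\subsection{Proof of Theorems~\ref{res:iso} and~\ref{res:entire}}

We fix $\alpha_0$ so that all the results above hold for $\alpha<\alpha_0$, and so that $10\alpha^{-2}\sqrt\lambda\le\frac12$. From now on $\alpha<\alpha_0$ is fixed.

\step{Step 1: blow-ups are entire minimizers}
Let $E$ be a minimizer, $x\in\de E$, $r_k\to0^+$ and $E_k=(E-x)/r_k$. By Lemma~\ref{res:density} and~\eqref{eq:mollify}, a subsequence converges in $L^1_\loc$ to a set $F$ with $\chi_F\in BV^{\alpha,\infty}_\loc(\R^2)$ and $0\in\de F$.

Let $\chi_{F'}\in BV^{\alpha,\infty}_\loc(\R^2)$ with $F'\triangle F$ bounded, and let $B=B_\rho\supset F'\triangle F$. We compare $E_k$ with $(F'\cap B)\cup(E_k\setminus B)$. By~\eqref{eq:cut} and the rescaled form of~\eqref{eq:min},
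\[
|D^\alpha\chi_{E_k}|(B)\le|D^\alpha\chi_{F'}|(B)+\int_{E_k\triangle F'}G_B\di y+C_\alpha r_k^\alpha|B|.
\]
We let $k\to+\infty$, using lower semicontinuity and dominated convergence, and then $\rho\to+\infty$. Since $\int_{F\triangle F'}G_{B_\rho}\to0$, we get $\Per(F',F)\ge0$.

We also note that $u_{E_k}\to u_F$ locally uniformly, and locally in $C^2$ on every open ball which eventually does not meet $\de E_k$.

\step{Step 2: the cascade}
Let $E$ be a minimizer with a peak $x_0$ such that $d(x_0)\le1$. We claim that some blow-up of $E$ at a point of $\de E$ has a peak.

As long as $d_k=d(x_k)>0$, Propositions~\ref{res:peak} and~\ref{res:deep} provide a local extremum $x_{k+1}$ of $u_E$, hence a peak, such that
\[
d_{k+1}\le d_k/2,\qquad|x_{k+1}-x_k|\le C_\alpha d_k.
\]
If $d_k=0$ for some $k$, then $u_E$ has a local extremum at $x_k\in\de E$. For any $F\in\Tan(E,x_k)$, the function $u_F$ has an extremum at $0\in\de F$, which is therefore a peak of $F$.

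Otherwise, $x_k$ converges to a point $x_*\in\de E$, and $|x_k-x_*|\le C_\alpha d_k$. Up to a subsequence, $(E-x_*)/d_k\to F$ and $(x_k-x_*)/d_k\to z$. The ball $B_1(z)$ does not meet $\de F$, and $z$ is a peak of $F$ by the $C^2$ convergence in Step~1. The claim is proved.

\step{Step 3: Lipschitz epigraphs have no peaks}
Let $F$ be a Lipschitz epigraph in the direction $e$. The measure $e\cdot D\chi_F$ is non-negative and non-zero. Hence, for $x\notin\de F$,
\[
e\cdot\nabla u_F(x)=\frac{\mu_\alpha}{1+\alpha}\int_{\R^2}|x-y|^{-1-\alpha}\di(e\cdot D\chi_F)(y)>0.
\]
Each line parallel to $e$ meets $\de F$ exactly once, so $u_F$ is strictly increasing along it. Thus $F$ has no peaks, and the point of $\de E$ found in Step~2 is singular.

\step{Step 4: conclusion}
Isoperimetric sets exist by Lemma~\ref{res:existence}. Let $E$ be one of them, rescaled to have unit area. Up to an additive constant, $u_E$ is positive and vanishes at infinity, so it has a maximum point $x_0$. By~\eqref{eq:div}, $x_0$ is not in the interior of $E^c$, and so $d(x_0)\le1$. By Steps~2 and~3, $E$ has a singular point. This proves Theorem~\ref{res:iso}.

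The blow-up $F$ of $E$ found in Step~2 has a peak, and it is an entire minimizer by Step~1. After a dilation, this peak is at distance at most $1$ from $\de F$. Applying Steps~2 and~3 to $F$, we see that $F$ has a singular point. This proves Theorem~\ref{res:entire}.
\qed

\end{document}
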